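\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}

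\title[Moments of prime values of polynomials]{Moments of the distribution of prime values of polynomials in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate centred sums of Bateman--Horn singular series over any number field. Under a uniform Bateman--Horn conjecture, this gives Gaussian moments and an explicit variance for prime values of polynomials in short intervals. We also disprove, unconditionally, a conjecture of Kuperberg, Rodgers and Roditty-Gershon.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF\subset\mathbb{Z}[T]$ be a finite family of irreducible, pairwise non-proportional polynomials. Let $\one_\FF(x)$ be $1$ if $g(x)$ is prime for every $g\in\FF$, and $0$ otherwise. Bateman and Horn \cite{BH} conjectured that the density of $\one_\FF$ near $x$ is
\begin{equation}\label{density}
\Delta_\FF(x):=\frac{\Sing(\FF)}{\prod_{g\in\FF}\log|g(x)|},\qquad
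\Sing(\FF):=\prod_p\Big(1-\frac{\rho_\FF(p)}{p}\Big)\Big(1-\frac1p\Big)^{-\#\FF},
\end{equation}
where $\rho_\FF(p)$ is the number of roots of $\prod_{g\in\FF}g$ modulo $p$. We fix one such family $\bff=\{f_1,\ldots,f_r\}$, with $\rho_\bff(p)<p$ for all $p$, and write
$$
f=f_1\cdots f_r,\qquad \rho=\rho_\bff,\qquad \Sing=\Sing(\bff),\qquad d=\deg f_1\cdots\deg f_r .
$$
The family $\{T,T+2\}$ corresponds to twin primes.

\subsection{Short intervals}
For large $X$ and an integer $H$, consider
$$
D(x,H):=\sum_{0<h\le H}\big(\one_\bff(x+h)-\Delta_\bff(x+h)\big),
$$
and let $\mathfrak{M}(X,H,\ell)$ be the average of $D(x,H)^\ell$ over the integers $x\in[X,2X]$.

When $\bff=\{T\}$, uniform versions of the Hardy--Littlewood conjecture describe these moments in two ranges. Gallagher \cite{Ga} obtained a Poisson law for $H\asymp\log X$. Montgomery and Soundararajan \cite{MS} obtained Gaussian moments for longer intervals, up to a power of $X$. For $H=X^\delta$ the variance is $1-\delta$ times the mean, which contradicts Cram\'er's model.

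Kowalski \cite{Ko} extended Gallagher's theorem to every family $\bff$. To our knowledge, the corresponding extension of \cite{MS} has remained open, even for the variance of twin primes. We give it here.

For a tuple $\bh=(h_1,\ldots,h_j)$, let $\FF(\bh)$ be the family of all $g(T+h_i)$ with $g\in\bff$ and $i\le j$, proportional polynomials being counted once. Our hypothesis, for $0<\theta\le\frac12$, is that
\begin{equation}\label{hyp}
\sum_{x\in\mathcal{C}}\big(\one_{\FF(\bh)}(x)-\Delta_{\FF(\bh)}(x)\big)\ll X^{1-\theta}
\end{equation}
uniformly for intervals $\mathcal{C}\subset[X,2X]$ and for tuples of at most $\ell$ shifts $|h_i|\le H$. One expects this for every $\theta<\frac12$. For twin primes it is the type of Hardy--Littlewood conjecture assumed in \cite{MS}.

Put $\mu_\ell=1\cdot3\cdots(\ell-1)$ for even $\ell$, with $\mu_0=1$. For odd $\ell$ put $\mu_\ell=0$; terms containing this factor are then omitted.

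\begin{thm}\label{thm-Q}
Let $\ell\ge1$ and $H=X^\delta\le X^{1/2}$, and suppose that $\lambda:=\Sing H/(d\log^rX)\ge1$. If \eqref{hyp} holds, then
\begin{multline}\label{main}
\mathfrak{M}(X,H,\ell)=\mu_\ell\,\lambda^{\ell/2}\Big(1-\frac{\delta^r}{r!\,d}\Big)^{\ell/2}\\
+O\Big(\lambda^{\ell/2-c}+\lambda^{\ell/2}\frac{(\log\log X)^{O(1)}}{\log X}+H^\ell X^{-\theta}\Big),
\end{multline}
where $c>0$ depends only on $\ell$.
\end{thm}

The error is $o(\lambda^{\ell/2})$ when $\lambda\to\infty$ and $H\le X^{2\theta/\ell-\eps}$. For $\theta$ close to $\frac12$ this is the range $H\le X^{1/\ell-\eps}$ of \cite{MS}. The ratio of variance to mean is thus
$$
1-\frac{\delta^2}{2}\ \text{ for twin primes},\qquad 1-\frac{\delta}{2}\ \text{ for primes of the form }x^2+1 .
$$
It depends only on the degrees of the polynomials, and not on their Galois groups. That it is larger for twin primes than for primes is in keeping with Brent's numerical observation \cite{Br} that twin primes look more random.

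If \eqref{hyp} holds for all $\ell$, and if $\lambda\to\infty$ and $\delta\to0$, then the method of moments shows that $D(x,H)/\sqrt\lambda$ converges in law to a standard Gaussian.

\subsection{Number fields}
Let $K$ be a number field of degree $n$ with ring of integers $\OO$. Write $\N$ for the absolute norm and $\kappa$ for the residue of $\zeta_K$ at $1$. An integral basis identifies $\OO$ with $\mathbb{Z}^n$ and $K\otimes\mathbb{R}$ with $\mathbb{R}^n$, and $|\cdot|$ denotes the sup norm. An element is prime if it generates a non-zero prime ideal.

The definitions above extend to polynomials in $\OO[T]$ that are irreducible over $K$. In \eqref{density} we replace $|g(x)|$ by $\N g(x)$, and we put
$$
\Sing(\FF):=\kappa^{-\#\FF}\prod_\fp\Big(1-\frac{\rho_\FF(\fp)}{\N\fp}\Big)\Big(1-\frac1{\N\fp}\Big)^{-\#\FF},
$$
with prime ideals ordered by norm. We again assume that $\rho(\fp)<\N\fp$ for all $\fp$. Then each $f_j$ has trivial content, so proportional translates differ by a unit, and the choice of representatives in $\FF(\bh)$ does not matter.

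Fix a smooth function $\psi\ge0$, not identically zero, supported in $[-1,1]^n$. When $K=\mathbb{Q}$ we also allow the characteristic function of $(0,1]$. Set
$$
w(h)=\psi(h/H),\qquad w_1=\sum_{h\in\OO}w(h),\qquad w_2=\sum_{h\in\OO}w(h)^2,\qquad M=H^n .
$$
Fix also a compact box $\mathcal{B}\subset\mathbb{R}^n$ of positive volume on which the norm form does not vanish. All boxes have sides parallel to the axes. We now let $\mathfrak{M}(X,H,\ell)$ be the average over $x\in X\mathcal{B}\cap\OO$ of
$$
\Big(\sum_{h\in\OO}w(h)\big(\one_\bff(x+h)-\Delta_\bff(x+h)\big)\Big)^\ell .
$$

\begin{thm}\label{thm-K}
Let $\ell\ge1$ and $H=X^\delta\le X^{1/2}$, and suppose that $\lambda:=\Sing w_2/(d\log^r X^n)\ge1$. Assume \eqref{hyp} for all boxes $\mathcal{C}\subset X\mathcal{B}$, with $X^{n-\theta}$ on the right. Then \eqref{main} holds with $M^\ell X^{-\theta}$ in place of $H^\ell X^{-\theta}$.
\end{thm}

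For $\bff=\{T\}$, the factor $1-\delta$ was predicted by Kuperberg, Rodgers and Roditty-Gershon \cite{KRR}. Their conjecture has a sharp cutoff. Let
\begin{equation}\label{KRRvar}
\varpi(\alpha)=\one_{\alpha\text{ prime}}-\frac{\one_{\N\alpha>1}}{\kappa\log\N\alpha},\qquad
V_K(X;H)=\frac1{(2X)^n}\int_{|x|\le X}\Big(\sum_{|\alpha-x|\le H}\varpi(\alpha)\Big)^2dx .
\end{equation}
Conjecture 5 of \cite{KRR} is stated for every $K$ and every norm on $\mathbb{R}^n$. For the sup norm it says that $V_K(X;X^\delta)$ is asymptotic to $1-\delta$ times the mean number of primes in the cube, a quantity of order $H^n/\log X$. The next theorem, which is unconditional, shows that the smooth weight cannot be removed.

\begin{thm}\label{thm-false}
Let $n\ge3$ and $0<\delta<1$, and fix an odd prime $p$ unramified in $K$. If $H=X^\delta$ is a large integer not divisible by $p$, then
$$
V_K(X;H)\gg H^{2n-2}(\log X)^{-2}.
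$$
In particular, the conjecture fails in every number field of degree at least $3$.
\end{thm}

\subsection{Sums of singular series}
Theorems \ref{thm-Q} and \ref{thm-K} rest on unconditional estimates for singular series. For $\bh\in\OO^j$, put $w(\bh)=w(h_1)\cdots w(h_j)$ and
$$
\Sing^*(\bh):=\begin{cases}\Sing(\FF(\bh))/\Sing^j&\text{if }\#\FF(\bh)=rj,\\0&\text{otherwise.}\end{cases}
$$
Let $B_0=1$ and define
$$
B_j:=\sum_{\bh\in\OO^j}w(\bh)\Sing^*(\bh),\qquad C_\ell:=\sum_{j=0}^\ell\binom{\ell}{j}(-w_1)^{\ell-j}B_j .
$$

\begin{thm}\label{thm-sing}
For every $K$ and $\bff$, as $H\to\infty$,
\begin{equation}\label{C2}
C_2=-\frac{w_2(\log M)^r}{r!\,\Sing}+O\big(M(\log M)^{r-1}(\log\log M)^{O(1)}\big).
\end{equation}
For every $\ell\ge3$ there is $c>0$ such that
\begin{equation}\label{Cl}
C_\ell=\mu_\ell C_2^{\ell/2}+O(M^{\ell/2-c}).
\end{equation}
\end{thm}

Since $C_1=0$, binomial inversion gives $B_j=w_1^j+\binom j2w_1^{j-2}C_2+O(M^{j-3/2})$. The first term is the average behind the Poisson laws of \cite{Ga} and \cite{Ko}. For twin primes, \eqref{C2} says that the Hardy--Littlewood constants of the four-element sets $\{h,h+2,h',h'+2\}$, summed over $0<h,h'\le H$, add up to
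$$
\Sing^2H^2-\big(\tfrac12+o(1)\big)\Sing H(\log H)^2 .
$$
For $\bff=\{T\}$, the theorem over $\mathbb{Q}$ is essentially \cite[Theorem 2]{MS}, and the main term of \eqref{C2} over $K$ is \cite[Theorem 4]{KRR}.

\subsection{Related work}
Aryan \cite{Ar} gave upper bounds for the moments of tuples of reduced residues. For $\bff=\{T\}$ over $\mathbb{Q}$, much sharper bounds on odd moments are due to Kuperberg \cite{Ku} and to Bloom and Kuperberg \cite{BK}. Kravitz, Woo and Xu \cite{KWX} proved an unconditional Gaussian law for almost all polynomials with very large coefficients. Their intervals have a slowly growing mean, and the variance there is asymptotic to the mean.

Our proof of \eqref{Cl} follows the plan of Montgomery and Vaughan \cite{MV}, also used in \cite{MS} and \cite{GMR}: one shows that fractions with sum zero contribute little unless they cancel in pairs. Lemma \ref{order} is a counting version of the fundamental lemma of \cite{MV}, in a form which works in any number field and shows when a power can be saved. We split denominators into relative greatest common divisors, as in \cite{BK}. When their least common multiple is small we drop the zero-sum condition, as Nunes \cite{Nu} does for $k$-free numbers.

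Formula \eqref{C2} meets a difficulty that is absent for $\bff=\{T\}$. Exponential sums over the roots of $f$ appear, and estimating them trivially gives an error at least as large as the main term. We bound their mean square by Hooley's method of twisted multiplicativity \cite{Ho}; see also \cite{KS}. The passage from singular series to primes is a formal version of Granville's refinement \cite{Gr} of Cram\'er's model.

\subsection*{Plan of the paper}
Section \ref{prep} contains the estimates for fractions and exponential sums. The four theorems are deduced in Section \ref{proofs}.

\section{Preparatory results}\label{prep}

We fix $\ell\ge2$, take $H$ large and write $L=\log M$. Implied constants may depend on $K$ and its basis, and on $\bff$, $\psi$, $\mathcal{B}$, $\ell$ and $\eps$. The letter $A$ denotes a large constant with the same dependence. The letter $c$ denotes a small positive constant depending only on $\ell$, which may decrease from line to line. We write $\omega(\fq)$ for the number of prime factors of $\fq$, and $\varphi(\fq)=\#(\OO/\fq)^\times$.

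For $g\in\bff$, the prime ideal theorem in $K[T]/(g)$ gives
\begin{equation}\label{mertens}
\sum_{\N\fp\le z}\frac{\rho_{\{g\}}(\fp)}{\N\fp}=\log\log z+c_g+o(1).
\end{equation}

\subsection{Ideals and fractions}
A non-zero element $\alpha$ of a fractional ideal $\fa$ satisfies $|\alpha|^n\gg\N\alpha\ge\N\fa$. Hence a cube of volume $U$ contains $O(1+U/\N\fa)$ points of any translate of $\fa$, and
\begin{equation}\label{lattice}
\#\{\alpha\in\fa:\ 0<|\alpha|^n\le U\}\ll U/\N\fa .
\end{equation}
By the unit theorem, a principal ideal $\fa$ has a generator with $|\alpha|^n\ll\N\fa$. As the class group is finite, every ideal has a $\mathbb{Z}$-basis of elements of this size. So for $\N\fa\le U$, each residue class modulo an integral ideal $\fa$ has
\begin{equation}\label{classes}
U/\N\fa+O(U^{1-1/n})
\end{equation}
points in a cube of volume $U$.

We also need van der Corput's device for divisor functions. Given $A$ and $\eta>0$, there is $A'$ such that, for $\N\fm\le Q^{O(1)}$,
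\begin{equation}\label{vdC}
A^{\omega(\fm)}\ll\sum_{\substack{\fe\mid\fm,\ \N\fe\le Q^\eta\\ \fe\text{ squarefree}}}A'^{\,\omega(\fe)}.
\end{equation}
Indeed, only $O(1)$ prime factors of $\fm$ have norm above $Q^{\eta/2}$. The others can be grouped into $O(1)$ products of norm at most $Q^\eta$, and we keep the product with the most factors.

Let $\fD$ be the different and $\Xi=K/\fD^{-1}$. Each $\xi\in\Xi$ defines a character $e_\xi(x)=e^{2\pi i\operatorname{Tr}(\xi x)}$ of $\OO$. The \emph{denominator} $\fq(\xi)$ is the annihilator of $\xi$, and $q(\xi)$ is its norm. The elements killed by $\fq$ form a module $\Xi[\fq]\cong\OO/\fq$.

Let $\tilde\xi\in K$ be a shortest representative of $\xi$ and put $\|\xi\|=|\tilde\xi|^n$. For $K=\mathbb{Q}$ this is the distance to the nearest integer. For $Y\ge1$ let
$$
\UU(Y)=\{\xi\in\Xi:\ 0<\|\xi\|\le A_0/Y\},\qquad A_0=\sup_\xi\|\xi\| .
$$
The lattice estimates give $\|\xi\|\gg1/q(\xi)$ for $\xi\ne0$, and, for any $\xi_0\in\Xi$,
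\begin{equation}\label{count}
\#\big(\UU(Y)\cap\Xi[\fq]\big)\ll\frac{\N\fq}{Y},\qquad
\#\big(\UU(Y)\cap(\xi_0+\Xi[\fq])\big)\ll1+\frac{\N\fq}{Y}.
\end{equation}

For $\xi\neq0$ put $F(\xi)=\min(M,\|\xi\|^{-1})$. With $Y$ running over powers of $2$,
\begin{equation}\label{dyadic}
F(\xi)^j\ll\sum_{1\le Y\le M}Y^j\,\one_{\UU(Y)}(\xi)\qquad(j=1,2).
\end{equation}
If $u$ is a product of at most $\ell$ translates of $w$, with at least one factor, then
\begin{equation}\label{uhat}
\hat u(\xi):=\sum_{h\in\OO}u(h)e_\xi(h)\ll F(\xi).
\end{equation}
For an interval of $\mathbb{Z}$ this is a geometric series. In the smooth case we sum by parts $n$ times along a basis vector $v$ for which $|e_\xi(v)-1|\gg\|\xi\|^{1/n}$.

\subsection{Fractions with sum zero}

\begin{lem}\label{order}
Let $\fq_1,\ldots,\fq_k$ be squarefree ideals of norms $q_1,\ldots,q_k$, and let $q$ be the norm of their least common multiple. Put
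$$
q_i^+=\N\gcd\Big(\fq_i,\prod_{j>i}\fq_j\Big),\qquad q_i^-=\N\gcd\Big(\fq_i,\prod_{j<i}\fq_j\Big).
$$
The number of solutions of $\xi_1+\cdots+\xi_k=0$ with $\xi_i\in\UU(Y_i)\cap\Xi[\fq_i]$ is
$$
\ll\frac{q_1\cdots q_k}{q}\prod_{i=1}^k\Gamma_i^{-1/2},\qquad\text{where }\ \Gamma_i=\min(Y_i,q_i^+)\min(Y_i,q_i^-).
$$
\end{lem}

\begin{proof}
Once $\xi_1,\ldots,\xi_{i-1}$ are chosen, $\xi_i$ lies in $\Xi[\fq_i]$ and in a fixed coset of $\Xi[\prod_{j>i}\fq_j]$. By \eqref{count} it takes $O(q_i^+/\min(Y_i,q_i^+))$ values. Comparing prime factors gives $\prod q_i^+=q_1\cdots q_k/q$. So the number of solutions is
$$
\ll\frac{q_1\cdots q_k}{q}\prod_i\min(Y_i,q_i^+)^{-1}.
$$
Choosing the variables in reverse order gives the same bound with $q_i^-$. We take the geometric mean of the two.
\end{proof}

From now on $y=M^{\ell+1}$ and $\fP=\prod_{\N\fp\le y}\fp$. For $0\ne\xi\in\Xi[\fP]$ put
$$
\Phi(\xi)=A^{\omega(\fq(\xi))}\frac{F(\xi)}{q(\xi)} .
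$$
Since $F(\xi)\ll\min(M,q(\xi))$, we have $\Phi(\xi)\ll M^\eps$. Let $\TT_k$ be the set of $k$-tuples of non-zero elements of $\Xi[\fP]$ with sum zero. Let $\TT_k^*\subset\TT_k$ consist of the tuples with $\xi_i+\xi_j\ne0$ for all $i\ne j$.

\begin{lem}\label{unpaired}
For $k\le\ell$ we have
$$
\sum_{\TT_k}\prod_{i=1}^k\Phi(\xi_i)\ll M^{k/2}L^{O(1)},\qquad
\sum_{\TT_k^*}\prod_{i=1}^k\Phi(\xi_i)\ll M^{k/2-c}.
$$
\end{lem}

\begin{proof}
Write $\fq_i=\fq(\xi_i)$. By \eqref{dyadic}, it is enough to fix $Y_1,\ldots,Y_k\le M$ and to sum the weight
\begin{equation}\label{weight}
\prod_{i=1}^kA^{\omega(\fq_i)}Y_i/q_i
\end{equation}
over the tuples with $\xi_i\in\UU(Y_i)$. A prime dividing one $\fq_i$ divides at least two of them. Hence $q_i^+q_i^-\ge q_i\gg Y_i$, and so $\Gamma_i\gg Y_i$. By Lemma \ref{order} the sum is
\begin{equation}\label{crude}
\ll(Y_1\cdots Y_k)^{1/2}\prod_{\fp\mid\fP}\Big(1+\frac{(A+1)^k}{\N\fp}\Big)\ll(Y_1\cdots Y_k)^{1/2}L^{O(1)}.
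\end{equation}
This proves the first bound.

The set $\TT_k^*$ is empty unless $k\ge3$. Let $R=M^\eta$, where $\eta>0$ is small in terms of $k$. By \eqref{crude} we may assume that $Y_i\ge M/R$ for all $i$. For $I\subset\{1,\ldots,k\}$ with $\#I\ge2$, let $\fu_I$ be the product of the primes that divide $\fq_i$ exactly when $i\in I$. Write $u_I=\N\fu_I$, and note that $\fq_i=\prod_{I\ni i}\fu_I$.

\medskip
\emph{Case 1: $\max q_i>MR$.} After renumbering, $q_1$ is the largest norm, and $\N\gcd(\fq_1,\fq_2)\ge q_1^{1/k}\ge R$. Put $\fu=\fu_{\{1,2\}}$. The element $\xi_1+\xi_2=-\xi_3-\cdots-\xi_k$ is non-zero, and its denominator divides $(\fq_1/\fu)(\fq_2/\fu)$. As $\|\xi_1+\xi_2\|\ll R/M$, it follows that $(q_1/\N\fu)^2\gg M/R$. In particular $q_1/\N\fu\ge R$.

Apply Lemma \ref{order} with the indices in the order $2,1,3,\ldots,k$. Then $q_1^-=\N\gcd(\fq_1,\fq_2)$ and $q_1^+=q_1/\N\fu$. Both are at least $R$, and their product is at least $q_1\ge Y_1R$. Since $Y_1\ge R$, this gives $\Gamma_1\ge Y_1R$. We therefore save a factor $R^{1/2}$ in \eqref{crude}.

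\medskip
\emph{Case 2: $\max q_i\le MR$.} Now \eqref{weight} is $O(M^\eps)$, so we only have to count the tuples. By \eqref{count}, there are $O(R^2)$ choices of $\xi_i$ for each $\fq_i$. We have $\prod_Iu_I^{\#I}\le(MR)^k$. Since $q_1\gg M/R$, there is a set $J$ with $u_J\ge M^\tau$, where $\tau=2^{-k}$. We use the fact that there are $O(U^{1+\eps})$ tuples of boundedly many ideals whose product has norm at most $U$.

If $\#J\ge3$, then $\prod_Iu_I\le(MR)^{k/2}M^{-\tau/2}$. This leaves $O(M^{k/2-\tau/2}R^{3k+1})$ tuples.

Otherwise we may take $J=\{1,2\}$, and then $\prod_{I\ne J}u_I\le(MR)^{k/2}M^{-\tau}$. Fix the ideals $\fu_I$ with $I\ne J$, the elements $\xi_3,\ldots,\xi_k$, and a power of two $U$ with $U\le u_J<2U$. This can be done in $O(M^{k/2-\tau}R^{3k})$ ways. It fixes the ideals $\fq_i'=\fq_i/\fu_J$ for $i=1,2$. It also fixes the non-zero number $\tilde\xi_1+\tilde\xi_2\in K$, because this number is $o(1)$ and its class in $\Xi$ is known.

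Whatever $\fu_J$ is, it contains some $\alpha\ne0$ with $|\alpha|^n\ll U$. For $i=1,2$, the number $\alpha\tilde\xi_i$ is a non-zero element of $(\fq_i'\fD)^{-1}$, and $|\alpha\tilde\xi_i|^n\ll UR/M$. By \eqref{lattice} it belongs to a fixed set of size $O(R^2)$. Hence the ratio $\tilde\xi_1/\tilde\xi_2$ takes $O(R^4)$ values. The ratio and the non-zero sum determine $\xi_1$ and $\xi_2$. So there are $O(M^{k/2-\tau}R^{3k+4})$ tuples.

Taking $\eta$ small enough completes the proof.
\end{proof}

Let $\E$ denote the average over $x\in\OO/\fP$. We call a real function $Z$ on $\OO/\fP$ a \emph{fluctuation} if
$$
Z(x)=\sum_{0\ne\xi\in\Xi[\fP]}z(\xi)e_\xi(x)\qquad\text{with }z(\xi)\ll\Phi(\xi).
$$

\begin{lem}\label{wick}
If $k\le\ell$ and $Z,Z_1,\ldots,Z_k$ are fluctuations, then
$$
\E(Z_1\cdots Z_k)\ll M^{k/2}L^{O(1)},\qquad \E Z^k=\mu_k(\E Z^2)^{k/2}+O(M^{k/2-c}).
$$
\end{lem}

\begin{proof}
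By orthogonality both averages are sums over $\TT_k$, so the first bound follows from Lemma \ref{unpaired}. That lemma also gives $\sum\Phi(\xi)^2\ll ML^{O(1)}$.

Given a tuple in $\TT_k$, delete pairs of opposite entries for as long as possible. If $m>0$ entries remain, they form an element of $\TT_m^*$. Such tuples contribute
$$
\ll(ML^{O(1)})^{(k-m)/2}M^{m/2-c}.
$$
The other tuples can be split into opposite pairs, which forces $k$ to be even. Expanding $\mu_k(\E Z^2)^{k/2}$ produces the same terms, each counted once for every splitting. If a tuple has two splittings, then two pairs of the first splitting have the same values $\{\xi,-\xi\}$. The overcount is therefore
$$
\ll\sum_\xi\Phi(\xi)^4\Big(\sum_\xi\Phi(\xi)^2\Big)^{k/2-2}\ll M^{k/2-1+\eps},
$$
and the lemma follows.
\end{proof}

\subsection{Overlapping shifts}
Let $\chi(x)$ be the characteristic function of the condition $(f(x),\fP)=1$. Put
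$$
V=\E\chi,\qquad P(\bh)=\E\prod_i\chi(x+h_i).
$$
By \eqref{mertens}, $V\asymp L^{-r}$. If $g$ is a translate of a member of $\bff$, put
$$
\sigma_g=\Sing(\{g\})\prod_{\fp\mid\fP}\Big(1-\frac{\rho_{\{g\}}(\fp)}{\N\fp}\Big)^{-1}.
$$
This is unchanged by translation of $g$, and $\sigma_g\asymp L$.

\begin{lem}\label{trunc}
For a tuple $\bh$ of at most $\ell$ elements with $|h_i|\le H$,
$$
\Sing(\FF(\bh))=\big(1+O(y^{-1})\big)P(\bh)\prod_{g\in\FF(\bh)}\sigma_g .
$$
\end{lem}

\begin{proof}
The formula is exact if $1+O(y^{-1})$ is replaced by
$$
\prod_{\N\fp>y}\bigg\{\Big(1-\frac{\rho_{\FF(\bh)}(\fp)}{\N\fp}\Big)\prod_{g\in\FF(\bh)}\Big(1-\frac{\rho_{\{g\}}(\fp)}{\N\fp}\Big)^{-1}\bigg\}.
$$
The factor at $\fp$ is $1+O(\N\fp^{-2})$ unless $\fp$ divides the resultant of two distinct members of $\FF(\bh)$. These resultants are non-zero and have norm at most $M^{O(1)}$. So there are $O(1)$ exceptional factors, and each is $1+O(y^{-1})$.
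\end{proof}

Let $\mathcal{E}$ be the finite set of $t\in\OO$ for which $f(T)$ and $f(T+t)$ have a common root. Two shifts \emph{overlap} if their difference lies in $\mathcal{E}$. Thus $\bh\in\OO^j$ satisfies $\#\FF(\bh)=rj$ exactly when no two of its entries overlap. For $t\ne0$ we have $f(T+t)\ne f(T)$, so $\#\FF(0,t)\ge r+1$.

Overlapping shifts are discarded in $C_\ell$, whereas they carry extra weight when we count primes. The next result covers both situations. We write $\bh_I=(h_i)_{i\in I}$.

\begin{prop}\label{cluster}
Let $0<\beta\ll1$, and suppose that $\Lambda:=\beta VM\gg1$. Let $b$ be a real function on tuples of at most $\ell$ elements of $\OO$, invariant under permutations and simultaneous translations, such that
\begin{enumerate}
\item $b(\emptyset)=1$, $b(h)=\beta$, and $b(\bh)\ll\beta$ for non-empty $\bh$;
\item $b(\bh,\bh')=b(\bh)b(\bh')$ if no entry of $\bh$ overlaps an entry of $\bh'$.
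\end{enumerate}
Define
$$
\NN_k=\sum_{\bh\in\OO^k}w(\bh)\sum_{I\subset\{1,\ldots,k\}}(-\beta V)^{k-\#I}\,b(\bh_I)P(\bh_I).
$$
Then $\NN_\ell=\mu_\ell\NN_2^{\ell/2}+O(\Lambda^{\ell/2-c})$.
\end{prop}

\begin{proof}
Let $b^*$ be the formal cumulants of $b$. With $\pi$ running over partitions of $I$,
$$
b^*(\bh_I)=\sum_\pi(-1)^{\#\pi-1}(\#\pi-1)!\prod_{J\in\pi}b(\bh_J),\qquad b(\bh_I)=\sum_\pi\prod_{J\in\pi}b^*(\bh_J).
$$
Then $b^*(h)=\beta$ and $b^*\ll\beta$. Mixed cumulants of independent families vanish, and this is a formal consequence of the factorization of moments. So by (2), $b^*(\bh)=0$ whenever $\bh$ splits into two non-empty parts with no overlap between them. In particular $b^*$ is supported on tuples of bounded diameter.

Put
$$
S_1(x)=\beta\sum_hw(h)\big(\chi(x+h)-V\big),\qquad
S_m(x)=\sum_{\bh\in\OO^m}b^*(\bh)w(\bh)\prod_{i=1}^m\chi(x+h_i)
$$
for $m\ge2$. Insert the partition formula for $b(\bh_I)$ in $\NN_k$, and treat each index outside $I$ as a block of size one. This gives
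\begin{equation}\label{partition}
\NN_k=\sum_\pi\E\prod_{J\in\pi}S_{\#J},
\end{equation}
where $\pi$ runs over partitions of $\{1,\ldots,k\}$. In particular $\NN_2=\E S_1^2+\E S_2$.

A product of at most $\ell$ translates of $\chi$ excludes at most $\ell\deg f$ classes modulo each prime. By the Chinese remainder theorem, its Fourier coefficient at $\xi$ has modulus at most $A^{\omega(\fq(\xi))}/q(\xi)$. Sort the terms of $S_m$ according to the $O(1)$ possible values of the differences $h_i-h_1$, and apply \eqref{uhat}. We find that
$$
S_m=\E S_m+\beta Z_m,
$$
where $Z_m$ is a fluctuation. Moreover $\E S_1=0$ and $\E S_m\ll\Lambda$.

Since $\Lambda\ll M$, we have $\beta^2ML^{O(1)}\ll\Lambda^2M^{-1+\eps}\ll\Lambda^{1+\eps}$. By Lemma \ref{wick}, a product of $j$ functions of the form $\beta Z_m$ has mean $O(\Lambda^{j/2+\eps})$, and
$$
\E S_1^j=\mu_j(\E S_1^2)^{j/2}+O(\Lambda^{j/2-c}).
$$
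Now replace each $S_m$ in \eqref{partition} by $\E S_m+\beta Z_m$ and expand, with $k=\ell$. A term is $O(\Lambda^{(\ell-1)/2+\eps})$ if it has a block of size at least $3$, or if it contains $Z_2$. The remaining terms give
\begin{align*}
\NN_\ell&=\sum_{0\le i\le\ell/2}\binom{\ell}{2i}\mu_{2i}(\E S_2)^i\,\E S_1^{\ell-2i}+O(\Lambda^{(\ell-1)/2+\eps})\\
&=\mu_\ell\big(\E S_2+\E S_1^2\big)^{\ell/2}+O(\Lambda^{\ell/2-c}),
\end{align*}
because $\binom{\ell}{2i}\mu_{2i}\mu_{\ell-2i}=\mu_\ell\binom{\ell/2}{i}$ for even $\ell$.
\end{proof}

\subsection{Exponential sums over the roots of $f$}
For each prime $\fp$, define $a(\xi)$ on $\Xi[\fp]$ by
$$
\Big(1-\frac{\rho(\fp)}{\N\fp}\Big)^{-1}\one_{\fp\nmid f(x)}=\sum_{\xi\in\Xi[\fp]}a(\xi)e_\xi(x),
$$
so that $a(0)=1$. Extend $a$ by the rule $a(\xi'+\xi'')=a(\xi')a(\xi'')$ for coprime denominators, and put $a(\xi)=0$ if $\fq(\xi)$ is not squarefree. Then
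\begin{equation}\label{atriv}
|a(\xi)|^2\le A^{\omega(\fq(\xi))}q(\xi)^{-2}.
\end{equation}
The function
$$
s_\fq(t)=\sum_{\fq(\xi)=\fq}|a(\xi)|^2e_\xi(t)
$$
is multiplicative in $\fq$. Let $\nu_\fp(t)$ be the number of common roots of $f(T)$ and $f(T+t)$ modulo $\fp$. Orthogonality gives
\begin{equation}\label{sp}
s_\fp(t)=\frac{\nu_\fp(t)\N\fp-\rho(\fp)^2}{(\N\fp-\rho(\fp))^2},\qquad s_\fp(0)=\frac{\rho(\fp)}{\N\fp-\rho(\fp)} .
\end{equation}

\begin{lem}\label{hooley}
Uniformly for $Q,Y\ge1$,
$$
\sum_{\substack{\xi\in\UU(Y)\\Q<q(\xi)\le2Q}}|a(\xi)|^2\ll Y^{-1}(\log2Q)^{r-1}(\log\log16Q)^{O(1)}.
$$
\end{lem}

\begin{proof}
By \eqref{count} we may assume that $Q$ is large. Put $z=Q^{1/(\log\log Q)^2}$ and $\eta=1/(10n)$. Fix an integral ideal in each ideal class, and let $\mathcal{S}$ be the finite set of their prime factors. Call a prime \emph{small} if it has norm at most $z$ and is not in $\mathcal{S}$. Factor the squarefree ideal $\fq(\xi)$ as $\fa\fb$, where $\fa$ is the product of its small prime factors.

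By \eqref{count}, \eqref{atriv} and Rankin's trick with exponent $1/\log z$, the terms with $\N\fa>Q^\eta$ contribute
$$
\ll\frac{(\log Q)^{O(1)}}{Y}\sum_{\N\fa>Q^\eta}\frac{A^{\omega(\fa)}}{\N\fa}
\ll\frac{(\log Q)^{O(1)}}{Y}e^{-\eta(\log\log Q)^2}\ll\frac1Y .
$$

Now fix $\fa$ with $\N\fa\le Q^\eta$, and put $U=Q/\N\fa$. For each $\fb$, multiply by the class representative that makes it principal, and choose a generator $\alpha$ with $|\alpha|^n\ll U$. Then $\alpha$ has no small prime factor. In particular it has an inverse $\bar\alpha$ modulo $\fa$.

The number $\gamma=\alpha\tilde\xi$ is a non-zero element of $(\fa\fD)^{-1}$ with $|\gamma|^n\ll U/Y$. By \eqref{lattice} it takes $O(Q/Y)$ values, and the pair $(\alpha,\gamma)$ determines $\xi$. Write $\xi=\xi'+\xi''$ with denominators $\fa$ and $\fb$. In $\Xi$ we have $\gamma=\alpha\xi'$. Thus $\gamma$ has denominator $\fa$, and $\xi'=\bar\alpha\gamma$. Applying \eqref{atriv} to $\xi''$ alone,
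\begin{equation}\label{twist}
|a(\xi)|^2\ll|a(\bar\alpha\gamma)|^2A^{\omega(\alpha)}U^{-2}.
\end{equation}

We claim that
\begin{equation}\label{sieve}
\sum_\alpha A^{\omega(\alpha)}\ll\frac{U(\log\log Q)^{O(1)}}{\varphi(\fa)\log z},
\end{equation}
where $\alpha$ runs over the elements of an invertible class modulo $\fa$ that have no small prime factor and satisfy $0<|\alpha|^n\ll U$. Apply \eqref{vdC} to the part of $\alpha$ prime to $\mathcal{S}$. This introduces a squarefree divisor $\fe$ with $\N\fe\le Q^\eta$, all of whose prime factors have norm above $z$. For fixed $\fe$, sift by the small primes not dividing $\fa$. Selberg's upper bound sieve and \eqref{classes} show that the number of $\alpha$ divisible by $\fe$ is
$$
\ll\frac{U}{\varphi(\fa)\N\fe\log z}+z^3U^{1-1/n}.
$$
The first term dominates, since $\N(\fa\fe)\le Q^{2\eta}$ and $U\ge Q^{1-\eta}$. Summing over $\fe$ produces the factor
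$$
\prod_{z<\N\fp\le Q}\Big(1+\frac{A'}{\N\fp}\Big)\ll(\log\log Q)^{O(1)},
$$
which proves \eqref{sieve}.

As $\alpha$ runs over the invertible classes modulo $\fa$, the element $\bar\alpha\gamma$ runs once over the elements of denominator $\fa$. The sum of $|a(\bar\alpha\gamma)|^2$ over these classes is therefore $s_\fa(0)$. By \eqref{twist} and \eqref{sieve}, the terms with $\N\fa\le Q^\eta$ contribute
$$
\ll\frac{(\log\log Q)^{O(1)}}{Y\log z}\sum_\fa\frac{\N\fa}{\varphi(\fa)}s_\fa(0).
$$
The prime factors of $\fa$ have norm at most $z$, so the last sum is $O((\log z)^r)$ by \eqref{sp} and \eqref{mertens}.
\end{proof}

\section{Proofs of results}\label{proofs}

\subsection{Proof of Theorem \ref{thm-sing}}
We begin with \eqref{Cl}. Take $\beta=1$. Let $b(\bh)$ be $0$ if two entries of $\bh$ overlap, and $1$ otherwise. For $\bh\in\OO^j$, Lemma \ref{trunc} gives
\begin{equation}\label{Sstar}
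\Sing^*(\bh)=\big(1+O(y^{-1})\big)V^{-j}b(\bh)P(\bh).
\end{equation}
Hence $C_k=V^{-k}\NN_k+O(1)$ for $k\le\ell$. By \eqref{partition} and Lemma \ref{wick} we have $\NN_2\ll ML^{O(1)}$. So \eqref{Cl} follows from Proposition \ref{cluster}.

For \eqref{C2}, let $v(t)=\sum_hw(h)w(h+t)$. This is $O(M)$ and vanishes for $|t|>2H$. When $t\notin\mathcal{E}$, \eqref{sp} gives
$$
\Sing^*(0,t)=\prod_\fp(1+s_\fp(t))=\sum_\fq s_\fq(t),
$$
and the series converges absolutely. Split it at $\N\fq=Q_0:=ML^{A_1}$, where $A_1$ is a large constant. Since $C_2=B_2-w_1^2$ and $\sum_tv(t)e_\xi(t)=|\hat w(\xi)|^2$, we obtain
\begin{equation}\label{split}
C_2=\sum_{1<q(\xi)\le Q_0}|a(\xi)\hat w(\xi)|^2-\sum_{t\in\mathcal{E}}v(t)\sum_{\N\fq\le Q_0}s_\fq(t)+\sum_{t\notin\mathcal{E}}v(t)\sum_{\N\fq>Q_0}s_\fq(t).
\end{equation}

Consider the last term. Let $\mathcal{R}(t)$ be the resultant of $f(T)$ and $f(T+t)$. It is a polynomial in $t$ whose zeros in $\OO$ are the elements of $\mathcal{E}$. We have $\nu_\fp(t)=0$ unless $\fp\mid\mathcal{R}(t)$. So, by \eqref{sp},
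$$
\sum_{\N\fq>Q_0}|s_\fq(t)|\le\sum_{\substack{\fe\mid\mathcal{R}(t)\\\fe\text{ squarefree}}}\frac{A^{\omega(\fe)}}{\N\fe}\sum_{\N\fm>Q_0/\N\fe}\frac{A^{\omega(\fm)}}{\N\fm^2}\ll\frac{L^{O(1)}}{Q_0}(A+1)^{\omega(\mathcal{R}(t))}.
$$
The polynomial $\mathcal{R}$ has $O(1)$ roots modulo each prime. By \eqref{vdC}, the sum of $(A+1)^{\omega(\mathcal{R}(t))}$ over $t\notin\mathcal{E}$ with $|t|\le2H$ is thus $O(ML^{O(1)})$. The exponents of $L$ do not depend on $A_1$. Hence the last term of \eqref{split} is $O(M)$ if $A_1$ is large enough.

Next let $0\ne t\in\mathcal{E}$. At most $r-1$ of the $f_j$ divide $f(T+t)$, and for all but finitely many $\fp$ the number $\nu_\fp(t)$ counts the roots of those $f_j$. By \eqref{sp} and \eqref{mertens},
$$
\sum_{\N\fq\le Q_0}|s_\fq(t)|\le\prod_{\N\fp\le Q_0}(1+|s_\fp(t)|)\ll L^{r-1}.
$$

The term $t=0$ is the usual sum from Selberg's sieve. With $K_j=K[T]/(f_j)$,
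$$
\sum_\fq s_\fq(0)\N\fq^{-s}=G(s)\prod_{j=1}^r\zeta_{K_j}(1+s),
$$
where the Euler product $G(s)$ converges absolutely for $\Re s>-\frac12$. The coefficient of $s^{-r}$ at $s=0$ is
$$
\kappa^r\prod_\fp\big(1+s_\fp(0)\big)\Big(1-\frac1{\N\fp}\Big)^r=\frac1\Sing .
$$
Counting ideals in each $K_j$ and convolving, we get
$$
\sum_{\N\fq\le Q_0}s_\fq(0)=\frac{(\log Q_0)^r}{r!\,\Sing}+O(L^{r-1}).
$$

As $v(0)=w_2$, we have shown that
\begin{equation}\label{anyweight}
C_2=\sum_{1<q(\xi)\le Q_0}|a(\xi)\hat w(\xi)|^2-\frac{w_2L^r}{r!\,\Sing}+O(ML^{r-1}\log L).
\end{equation}
The proof of \eqref{anyweight} used only that $w$ is bounded and supported in $|h|\le H$.

We now use \eqref{uhat} and \eqref{dyadic}. If $Q<q(\xi)\le2Q$, then $\xi\in\UU(Y)$ is possible only for $Y\ll Q$. So for $Q\le Q_0$, Lemma \ref{hooley} gives
$$
\sum_{Q<q(\xi)\le2Q}|a(\xi)\hat w(\xi)|^2\ll\min(Q,M)L^{r-1}(\log L)^{O(1)}.
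$$
The sum of $\min(Q,M)$ over powers of two $Q\le Q_0$ is $O(M\log L)$. This proves \eqref{C2}.

\subsection{Proofs of Theorems \ref{thm-Q} and \ref{thm-K}}
Theorem \ref{thm-Q} is the case $K=\mathbb{Q}$, $\mathcal{B}=[1,2]$, $\psi=\one_{(0,1]}$ of Theorem \ref{thm-K}. For $\ell=1$ the latter is immediate from the hypothesis, so let $\ell\ge2$. The quantity to be averaged is
\begin{equation}\label{expand}
\sum_{\bh\in\OO^\ell}w(\bh)\sum_{I\subset\{1,\ldots,\ell\}}\one_{\FF(\bh_I)}(x)\prod_{i\notin I}\big(-\Delta_\bff(x+h_i)\big).
\end{equation}
On $X\mathcal{B}$, all conjugates of $x$ have size $\asymp X$. The product over $i\notin I$ is thus a smooth function of $x$, whose partial derivatives of order $j$ are $O(X^{-j})$. By the hypothesis and partial summation in each coordinate, we may replace $\one_{\FF(\bh_I)}$ by $\Delta_{\FF(\bh_I)}$. This changes the average by $O(M^\ell X^{-\theta})$.

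Fix $x\in X\mathcal{B}$. For a translate $g$ of a member of $\bff$, with leading coefficient $g_0$, put
$$
\beta_g=\frac{\sigma_g}{\log\N(g_0x^{\deg g})}\asymp\frac{L}{\log X}.
$$
This is unchanged if $g$ is translated or multiplied by a unit. Define
$$
b(\bh)=\prod_{g\in\FF(\bh)}\beta_g,\qquad\beta=\prod_{g\in\bff}\beta_g .
$$
Since $\beta_g\ll1$, conditions (1) and (2) of Proposition \ref{cluster} hold uniformly in $x$.

For shifts of size at most $H$ we have $\log\N g(x)=\log\N(g_0x^{\deg g})+O(H/X)$. Lemma \ref{trunc} then gives
\begin{equation}\label{model}
\Delta_{\FF(\bh)}(x)=\big(1+O(y^{-1}+H/X)\big)b(\bh)P(\bh).
\end{equation}
For a single shift, this compares $\Delta_\bff(x+h)$ with $\beta V$. In particular
$$
\beta Vw_2=\lambda\big(1+O(1/\log X)\big),
$$
and $\Lambda\asymp\lambda$. Recall that $H/X\le X^{-\theta}$. After the replacement above, \eqref{expand} therefore equals
\begin{equation}\label{almost}
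\NN_\ell+O(1+M^\ell X^{-\theta})=\mu_\ell\NN_2^{\ell/2}+O(\lambda^{\ell/2-c}+M^\ell X^{-\theta}).
\end{equation}

It remains to evaluate
$$
\NN_2=\sum_{h,h'}w(h)w(h')b(h,h')P(h,h')-(\beta Vw_1)^2 .
$$
The terms $h=h'$ give $\beta Vw_2$. There are $O(M)$ other overlapping pairs. Each has $\#\FF(h,h')\ge r+1$ and a bounded singular series, so by \eqref{model} they contribute $O(\lambda/\log X)$ in total. For the remaining pairs, $b(h,h')=\beta^2$ and $P(h,h')=(1+O(y^{-1}))V^2\Sing^*(h,h')$. Together with $-(\beta Vw_1)^2$, they give $(\beta V)^2C_2+O(M^{-1})$.

The condition $\lambda\ge1$ implies $M\gg\log X$. Using \eqref{C2} and $L=\delta\log X^n$, we conclude that
\begin{align*}
\NN_2&=\beta Vw_2+(\beta V)^2C_2+O\Big(\frac{\lambda}{\log X}\Big)\\
&=\lambda\Big(1-\frac{\delta^r}{r!\,d}+O\Big(\frac{(\log\log X)^{O(1)}}{\log X}\Big)\Big).
\end{align*}
Inserting this in \eqref{almost} and averaging over $x$ proves both theorems.

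\subsection{Proof of Theorem \ref{thm-false}}
We use Mitsui's prime number theorem \cite{Mi}; see \cite{Kai} for convex regions. For a fixed box $\mathcal{C}$ and a fixed invertible class $\alpha_0$ modulo a fixed ideal $\fq$, it states that
\begin{equation}\label{mitsui}
\sum_{\substack{\alpha\in X\mathcal{C}\text{ prime}\\\alpha\equiv\alpha_0\bmod\fq}}\log\N\alpha\sim\frac{\operatorname{vol}(\mathcal{C})X^n}{\kappa\varphi(\fq)} .
\end{equation}

Write $x_1$ for the first coordinate of $x\in\mathbb{R}^n$, and $e(t)=e^{2\pi it}$. The character $\alpha\mapsto e(\alpha_1/p)$ of $\OO$ equals $e_\xi$ for some $\xi\ne0$. Its denominator $\fq$ divides $p\OO$ and is therefore squarefree. So the sum of $e_\xi$ over the invertible classes modulo $\fq$ is $(-1)^{\omega(\fq)}$.

Fix a smooth function $\psi_0\ge0$, not identically zero, supported in a box inside $[-1,1]^n$ on which the norm form does not vanish. Put
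$$
\Sigma=\sum_{\alpha\in\OO}\varpi(\alpha)e(\alpha_1/p)\psi_0(\alpha/X).
$$
By \eqref{mitsui}, the primes contribute a quantity of modulus $\asymp X^n/\log X$. The second term of $\varpi$ contributes $O(X^{n-1})$, by partial summation in $\alpha_1$. Hence $|\Sigma|\gg X^n/\log X$.

An integration by parts in $t_1$ gives
$$
\int_{|t|\le H}e\Big(\frac{t_1}{p}\Big)\psi_0\Big(\frac{\alpha+t}{X}\Big)dt
=(2H)^{n-1}\Big(\frac p\pi\sin\Big(\frac{2\pi H}{p}\Big)\psi_0\Big(\frac\alpha X\Big)+O\Big(\frac HX\Big)\Big).
$$
The integral vanishes unless $|\alpha|\le2X$, and $\varpi$ is bounded. Multiplying by $\varpi(\alpha)e(\alpha_1/p)$ and summing, we get
$$
\int_{\mathbb{R}^n}\sum_{|\alpha-x|\le H}\varpi(\alpha)\,e\Big(\frac{x_1}{p}\Big)\psi_0\Big(\frac xX\Big)dx
=(2H)^{n-1}\Big(\frac p\pi\sin\Big(\frac{2\pi H}{p}\Big)\Sigma+O(HX^{n-1})\Big).
$$
Since $p\nmid2H$, the sine is bounded away from zero. As $\delta<1$, the right-hand side has modulus $\gg H^{n-1}X^n/\log X$. By the Cauchy--Schwarz inequality, the left-hand side is $O(X^nV_K(X;H)^{1/2})$. This proves Theorem \ref{thm-false}.

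The same character settles a related question. After their Theorem 4, the authors of \cite{KRR} suggest that their asymptotic formula, which is \eqref{C2} for $\bff=\{T\}$, should hold when $\psi$ is the characteristic function of any convex region. Take $w$ to be the characteristic function of $(0,H]^n$, with $n\ge3$ and $p\nmid H$. Then $|a(\xi)|=1/\varphi(\fq)$ and $|\hat w(\xi)|\gg H^{n-1}$. By \eqref{anyweight}, $C_2$ is positive and $\gg H^{2n-2}$, so the formula fails for cubes.

\end{document}
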